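# Syntactic Interpolation for Tense Logics and Bi-Intuitionistic Logic via Separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon, Tiu, Goré and Clouston proved Craig interpolation for tense logics with path axioms and for bi-intuitionistic logic. Their method turns a cut-free derivation of an implication into an interpolant together with the two derivations that verify it. We give a short proof of the same result. Our induction carries a *separator*: a finite multiset of labelled formulae such that, however it is shared out between the two halves of a sequent, one half becomes derivable. This property is symmetric in the two halves and survives enlarging the multiset. Hence only the rules that create a label need an argument, and one argument covers all of them in both logics. The only structural facts used are weakening and renaming of labels.

**Keywords:** Bi-intuitionistic logic, Craig interpolation, Nested sequents, Path axioms, Tense logics

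## 1 Introduction

A logic has the *Craig interpolation property* if for each of its theorems $A\Rightarrow B$ there is a formula $C$, containing only variables shared by $A$ and $B$, such that $A\Rightarrow C$ and $C\Rightarrow B$ are theorems. Maehara's method [11] extracts $C$ from a cut-free derivation. For tense logics and bi-intuitionistic logic, the natural cut-free calculi operate on trees of sequents, and a single formula is no longer an adequate induction invariant.

Lyon, Tiu, Goré and Clouston [10] overcame this for every extension $\mathsf{Kt\Pi}$ of the minimal tense logic by path axioms, and for bi-intuitionistic logic $\mathsf{BiInt}$. Their result is constructive: a cut-free derivation of $A\Rightarrow B$ yields $C$ and cut-free derivations of $A\Rightarrow C$ and $C\Rightarrow B$. Their invariant is a set of sequents, negated by an orthogonality operation. The proof introduces an interpolation calculus for each logic and has sixteen lemmas, including persistence and duality lemmas for orthogonals. It relies on admissibility of cut and contraction, on invertibility and, for $\mathsf{BiInt}$, on merging of labels.

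We prove both theorems of [10], for the same calculi and with the same constructive content, using none of this machinery. The idea is to record only *which* formulae the two halves of a sequent must exchange, and to forget how those formulae are combined. Three short lemmas then serve both logics, and each logic contributes a pair of derived rules. The two theorems are proved directly from the rules of the calculi. Soundness and completeness of the calculi are cited only to restate the theorems for the logics.

**Related work.** The closest work is [10], together with its extensions to grammar logics and description logics [7, 8, 9], which retain orthogonals. We take from [10] the splitting of a sequent over shared relational atoms, polarised formulae, and the formulae used to remove a label. The choices in our Lemma 4 correspond to its orthogonals. Here they are formed at one label only and are never iterated.

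Fitting and Kuznets [3, 6] use Boolean combinations of labelled formulae as interpolants, convert them to normal form at modal rules, and verify them semantically. A separator can be viewed as the list of atoms of such a combination. Quantifying over all splittings of a set is familiar from the "cut for sets" of Shoesmith and Smiley [16]. The combinatorial step in Lemma 4 is the elementary duality between a family of sets and its blocker, as in Edmonds and Fulkerson [2].

For $\mathsf{BiInt}$, interpolation is due to Kowalski and Ono [5]. Ono and Sano [14] simplified their argument using the symmetric interpolation method of Mints [13]. Both proofs first establish that cuts can be made analytic. For $\mathsf{Kt\Pi}$, the existence of interpolants also follows from Marx's theorem on canonical logics with universal Horn frame conditions [12]; see [1]. That route uses compactness, canonical or saturated models, and bisimulation products, and it does not construct the interpolant or its derivations from the given proof. Our argument is a single induction on a finite derivation.

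**Outline of the paper.** Sec. 2 explains the invariant and fixes notation. Sec. 3 proves the three lemmas and the theorem for tense logics. Sec. 4 applies the same lemmas to bi-intuitionistic logic, and Sec. 5 concludes.

## 2 Overview of our approach

**From interpolants to separators.** In a one-sided calculus, an interpolant for two halves $G_1,G_2$ of a sequent is a formula $C$ such that *both* $G_1,C$ and $G_2,\overline C$ are derivable. We ask instead for a multiset $S$ such that, whenever $S$ is split into $X$ and $Y$, *at least one* of $G_1,X$ and $G_2,\overline Y$ is derivable. For example, take

$$G_1=(Rxy\vdash x{:}\overline p,\ y{:}\overline q),\qquad G_2=(Rxy\vdash y{:}\blacklozenge p\land q),\qquad S=\{x{:}p,\ y{:}q\}.$$

If $X$ is nonempty, then $G_1,X$ is an initial sequent. If $X$ is empty, then $G_2,x{:}\overline p,y{:}\overline q$ is derivable.

**Following a derivation.** An initial sequent needs at most one formula in $S$. At a rule that creates no label, we pool the separators of the premises. At a rule that creates a leaf $y$ next to $x$, we replace the formulae at $y$ by all the boxed clauses over them, placed at $x$. At the root, the interpolant is a conjunction of clauses over $S$.

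**Bi-intuitionistic logic.** The argument does not need the bar to be a connective. It may instead move a formula across the turnstile. Boxed clauses then become implications or exclusions, according to the direction of the edge.

**A note on notation.** As in [10], nested sequents are written with labels. A *sequent* $\mathcal R\vdash\Gamma$ consists of finite multisets $\mathcal R$ of relational atoms $Rxy$ and $\Gamma$ of labelled formulae $x{:}A$. The letter $G$ ranges over sequents, a comma adds atoms or formulae to a sequent, and $\Vdash G$ means that $G$ is derivable.

A *part* of a multiset is a set of its occurrences, and a *splitting* $S=X,Y$ divides $S$ into two complementary parts. Labels and bars apply to multisets elementwise, as in $y{:}Z$ and $\overline Y$. We write $var(\cdot)$ for the set of propositional variables. The empty conjunction is $\top$ and the empty disjunction is $\bot$. Finally, $[?]$ ranges over $\{\square,\blacksquare\}$, and we put

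$$R_\square xy:=Rxy,\qquad R_\blacksquare xy:=Ryx.$$

## 3 Interpolation for Tense Logics

Tense formulae are in negation normal form:

$$A::=p\mid\overline p\mid\top\mid\bot\mid A\land A\mid A\lor A\mid\square A\mid\lozenge A\mid\blacksquare A\mid\blacklozenge A.$$

The *dual* $\overline A$ is obtained by interchanging $p$ with $\overline p$, $\top$ with $\bot$, $\land$ with $\lor$, $\square$ with $\lozenge$, and $\blacksquare$ with $\blacklozenge$. We put $A\to B:=\overline A\lor B$. The constants, which also appear in the interpolants of [10], are needed when no variable is shared.

A *path axiom* is a formula $\langle?\rangle_1\cdots\langle?\rangle_np\to\langle?\rangle p$, where $n\ge0$ and each diamond is $\lozenge$ or $\blacklozenge$. Fix a set $\Pi$ of path axioms, and let $\mathsf{Kt\Pi}$ be the least normal tense logic containing $\Pi$. Its calculus is shown in Fig. 1. The relation $\mathcal R^\Pi$ is determined by the relational atoms $\mathcal R$ of the conclusion and is recalled in App. A. We use only the following facts about it:

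- It contains $\mathcal R$, grows with $\mathcal R$, and respects renaming of labels.
- It relates distinct labels only if both occur in $\mathcal R$.

$$\frac{}{G,x{:}p,x{:}\overline p}\,id\qquad\frac{}{G,x{:}\top}\,\top\qquad\frac{G,x{:}A,x{:}B}{G,x{:}A\lor B}\,\lor\qquad\frac{G,x{:}A\qquad G,x{:}B}{G,x{:}A\land B}\,\land$$

$$\frac{G,x{:}\lozenge A,y{:}A}{G,x{:}\lozenge A}\,\lozenge\ (x\mathcal R^\Pi y)\qquad\frac{G,x{:}\blacklozenge A,y{:}A}{G,x{:}\blacklozenge A}\,\blacklozenge\ (y\mathcal R^\Pi x)\qquad\frac{G,R_{[?]}xy,y{:}A}{G,x{:}[?]A}\,[?]\ (y\text{ fresh})$$

*Figure 1. The calculus $\mathsf{Kt\Pi L}$ of [4, 10], with an axiom for $\top$. A label is fresh if it does not occur in the conclusion.*

Apart from initial sequents there are two kinds of rules, which we read upwards. A *local rule* ($\lor,\land,\lozenge,\blacklozenge$) keeps the relational atoms and introduces no label. A *leaf rule* ($\square,\blacksquare$) has one premise and adds an atom $R_{[?]}xy$, where $x$ labels the principal formula and $y$ is fresh. Every rule has one principal formula, introduces no variable outside that formula, and allows arbitrary side formulae, subject only to freshness.

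**Lemma 1 (Weakening).** *Derivability is preserved by injective renaming of labels, and by adding formulae and relational atoms.*

*Proof.* For renaming, extend the map to a permutation of the labels and apply it to the whole derivation. For additions, use induction on height. At a leaf rule, first rename the fresh label so that it avoids the added material. ∎

For a finite multiset $Z$ of formulae, define the *boxed clause* $[?]Z:=[?]\bigvee Z$.

**Lemma 2 (Clause rules).**

- **(I)** *If $y\ne x$ does not occur in $G$ and $\Vdash G,R_{[?]}xy,y{:}Z$, then $\Vdash G,x{:}[?]Z$.*
- **(E)** *If $G$ contains $R_{[?]}xy$ and $\Vdash G,y{:}\overline F$ for every $F\in Z$, then $\Vdash G,x{:}\overline{[?]Z}$.*

*Proof.* For (I), apply $\lor$ repeatedly (or weaken, if $Z$ is empty), and then apply $[?]$. For (E), the rule $\land$ (or $\top$, if $Z$ is empty) gives $\Vdash G,y{:}\overline{\bigvee Z}$. Weaken by $x{:}\overline{[?]Z}$ and apply the corresponding diamond rule. ∎

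**Definition 3.** A finite multiset $S$ of labelled formulae *separates* $G_1$ from $G_2$ if, for every splitting $S=X,Y$,

$$\Vdash G_1,X\qquad\text{or}\qquad\Vdash G_2,\overline Y.$$

A separator is understood to come with a table that lists, for each splitting, a derivation of one of these two sequents. We say that $G_1$ or $G_2$, accordingly, *wins* the splitting.

Two properties are immediate. Suppose that $S$ separates $G_1$ from $G_2$.

- *Symmetry:* $\overline S$ separates $G_2$ from $G_1$, since the bar is an involution.
- *Monotonicity:* every finite multiset containing $S$ separates $G_1$ from $G_2$, by weakening.

**Lemma 4 (Choice).** *If $y{:}T$ separates $G_1$ from $G_2$, then there is a family $\mathcal Z$ of parts of $T$ such that*

1. *$\Vdash G_1,y{:}Z$ for every $Z\in\mathcal Z$;*
2. *$\Vdash G_2,\{y{:}\overline{F_Z}\mid Z\in\mathcal Z\}$ for every choice of occurrences $F_Z\in Z$, one for each $Z\in\mathcal Z$.*

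*Proof.* Let $\mathcal Z$ consist of the parts $Z$ such that $G_1$ wins the splitting $Z,\,T\setminus Z$. Then (1) holds. For (2), let $W$ be the set of chosen occurrences. Every member of $\mathcal Z$ meets $W$, so $T\setminus W\notin\mathcal Z$. Hence $\Vdash G_2,y{:}\overline W$, and weakening supplies any repetitions. ∎

The next lemma removes a leaf from a separator.

**Lemma 5 (Leaf).** *Let $e=R_{[?]}xy$ occur in $G_2$, where $y\neq x$ occurs in neither $G_1$ nor $S'$. If $S',y{:}T$ separates $G_1,e$ from $G_2$, then*

$$S^*:=S',\ \{x{:}[?]Z\mid Z\text{ a part of }T\}$$

*separates $G_1$ from $G_2$.*

*Proof.* Let $S^*=X,Y$ be a splitting, and let $S'=X',Y'$ be the splitting it induces. Then $y{:}T$ separates $G_1,e,X'$ from $G_2,\overline{Y'}$. Take $\mathcal Z$ from Lemma 4.

If $x{:}[?]Z$ lies in $X$ for some $Z\in\mathcal Z$, then (1) and (I) give $\Vdash G_1,X',x{:}[?]Z$. By weakening, $\Vdash G_1,X$.

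Otherwise $x{:}[?]Z$ lies in $Y$ for every $Z\in\mathcal Z$. Applying (E) upwards, once for each $Z\in\mathcal Z$, reduces

$$G_2,\ \overline{Y'},\ \{x{:}\overline{[?]Z}\mid Z\in\mathcal Z\}$$

to the sequents supplied by (2). By weakening, $\Vdash G_2,\overline Y$. ∎

**Lemma 6 (Separation).** *If $\mathcal R\vdash\Gamma_1,\Gamma_2$ is derivable, then some $S$ separates $\mathcal R\vdash\Gamma_1$ from $\mathcal R\vdash\Gamma_2$, where $var(S)\subseteq var(\Gamma_1)\cap var(\Gamma_2)$ and every label of $S$ occurs in $\mathcal R\vdash\Gamma_1,\Gamma_2$.*

*Proof.* We use induction on the derivation, for all splittings $\Gamma_1,\Gamma_2$ at once.

*Initial sequents.* If one half is itself initial, take $S$ empty. Otherwise $x{:}\overline F\in\Gamma_1$ and $x{:}F\in\Gamma_2$ for a literal $F$. Take $S=\{x{:}F\}$. Each of the two splittings makes one half initial.

In the remaining cases we may assume, by symmetry, that the principal formula is in $\Gamma_2$.

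*Local rules.* The premises have the form $\mathcal R\vdash\Gamma_1,\Gamma_2^j$. Let $S$ be the multiset union of their separators. By monotonicity, $S$ separates $\mathcal R\vdash\Gamma_1$ from each $\mathcal R\vdash\Gamma_2^j$. So for any splitting $S=X,Y$, either $\mathcal R\vdash\Gamma_1,X$ is derivable or all the sequents $\mathcal R\vdash\Gamma_2^j,\overline Y$ are. In the second case, the same rule derives $\mathcal R\vdash\Gamma_2,\overline Y$.

*Leaf rules.* The premise has the form $\mathcal R,e\vdash\Gamma_1,\Gamma_2'$, where $e=R_{[?]}xy$ and $y$ is fresh. The induction hypothesis and Lemma 5 give a multiset $S^*$, not containing $y$, that separates $\mathcal R\vdash\Gamma_1$ from $\mathcal R,e\vdash\Gamma_2'$. For each splitting $S^*=X,Y$ won by the second sequent, $y$ does not occur in $\overline Y$. The same leaf rule therefore derives $\mathcal R\vdash\Gamma_2,\overline Y$ from $\mathcal R,e\vdash\Gamma_2',\overline Y$. Take $S=S^*$.

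In both cases, $S$ has no variables beyond those in the separators of the premises, and its labels occur in the conclusion. ∎

**Theorem 7.** *From a derivation of $\vdash x{:}A\to B$ in $\mathsf{Kt\Pi L}$ one can construct a formula $C$ with $var(C)\subseteq var(A)\cap var(B)$, and derivations of $\vdash x{:}A\to C$ and $\vdash x{:}C\to B$.*

*Proof.* The last rule must be $\lor$, with premise $\vdash x{:}\overline A,x{:}B$. By Lemma 6, some $x{:}T$ with $var(T)\subseteq var(A)\cap var(B)$ separates $\vdash x{:}\overline A$ from $\vdash x{:}B$. Take $\mathcal Z$ from Lemma 4 and put

$$C:=\bigwedge_{Z\in\mathcal Z}\bigvee Z.$$

Applying $\land$ and $\lor$ upwards to $C$ reduces $\vdash x{:}\overline A,x{:}C$ to the sequents in (1). Applying $\lor$ and $\land$ upwards to $\overline C$ reduces $\vdash x{:}\overline C,x{:}B$ to the sequents in (2). Empty conjunctions are handled by the axiom $\top$, and empty disjunctions by weakening. One more application of $\lor$ gives each implication.

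Every step in Lemmas 1–6 is an explicit operation on finite tables of derivations, so the construction is effective. ∎

The calculus is sound and complete: $A\in\mathsf{Kt\Pi}$ if and only if $\vdash x{:}A$ is derivable [4].¹ We obtain:

**Corollary 8.** *For every set $\Pi$ of path axioms, $\mathsf{Kt\Pi}$ has the Craig interpolation property.*

¹ This is usually stated without constants. The axiom $\top$ is plainly sound. If $A$ or $B$ contains constants, replace them by $q\lor\overline q$ and $q\land\overline q$ for a new variable $q$, and substitute $\top$ for $q$ in the resulting interpolant.

**Example 9.** Let $A=p\land\square(q\land r)$ and $B=\square(\blacklozenge p\land(q\lor s))$. The evident derivation of $A\to B$ creates one leaf $y$. Its two branches close on $x{:}p$ and on $y{:}q$, which gives the separator $\{x{:}p,\ y{:}q\}$. Lemma 5 turns this into $\{x{:}p,\ x{:}\square\bot,\ x{:}\square q\}$. For $\mathcal Z$ we may take the parts containing $p$ or $\square q$, and then $C$ is equivalent to $p\land\square q$.

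## 4 Interpolation for Bi-Intuitionistic Logic

Writing $\prec$ for exclusion, the formulae of $\mathsf{BiInt}$ are

$$A::=p\mid\top\mid\bot\mid A\land A\mid A\lor A\mid A\supset A\mid A\prec A.$$

Following [10], we write a two-sided sequent on one side, marking antecedent formulae as $A^L$ and succedent formulae as $A^R$. The *dual* of such a *polarised formula* is given by $\overline{A^L}=A^R$ and $\overline{A^R}=A^L$. In this section, sequents and separators consist of labelled polarised formulae, the *literals* are $p^L$ and $p^R$, and $\Vdash$ refers to Fig. 2.

$$\frac{}{G,x{:}p^L,x{:}p^R}\,id\qquad\frac{}{G,x{:}\top^R}\,\top\qquad\frac{}{G,x{:}\bot^L}\,\bot$$

$$\frac{G,x{:}A^L,x{:}B^L}{G,x{:}(A\land B)^L}\,\land_L\qquad\frac{G,x{:}A^R\qquad G,x{:}B^R}{G,x{:}(A\land B)^R}\,\land_R$$

$$\frac{G,x{:}A^L\qquad G,x{:}B^L}{G,x{:}(A\lor B)^L}\,\lor_L\qquad\frac{G,x{:}A^R,x{:}B^R}{G,x{:}(A\lor B)^R}\,\lor_R$$

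$$\frac{G,Rxy,x{:}A^L,y{:}A^L}{G,Rxy,x{:}A^L}\,monl\qquad\frac{G,Rxy,x{:}A^R,y{:}A^R}{G,Rxy,y{:}A^R}\,monr$$

$$\frac{G,x{:}(A\supset B)^L,x{:}A^R\qquad G,x{:}B^L}{G,x{:}(A\supset B)^L}\,{\supset_L}\qquad\frac{G,Rxy,y{:}A^L,y{:}B^R}{G,x{:}(A\supset B)^R}\,{\supset_R}$$

$$\frac{G,x{:}A^R\qquad G,x{:}(A\prec B)^R,x{:}B^L}{G,x{:}(A\prec B)^R}\,{\prec_R}\qquad\frac{G,Ryx,y{:}A^L,y{:}B^R}{G,x{:}(A\prec B)^L}\,{\prec_L}$$

*Figure 2. The calculus $\mathsf{BiIntL}$ of [15, 10] in polarised notation. In $\supset_R$ and $\prec_L$, the label $y$ is fresh.*

The rules $\supset_R$ and $\prec_L$ are leaf rules, and all other rules with premises are local. Lemma 1 holds with the same proof.

It remains to supply boxed clauses. For a finite multiset $Z$ of polarised formulae, put

$$P_Z:=\bigwedge\{A\mid A^L\in Z\},\qquad N_Z:=\bigvee\{B\mid B^R\in Z\},$$

and introduce the abbreviations

$$\square Z:=(P_Z\supset N_Z)^R,\qquad\blacksquare Z:=(P_Z\prec N_Z)^L.$$

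**Lemma 10 (Clause rules).** *Statements (I) and (E) of Lemma 2 hold in $\mathsf{BiIntL}$, and so does*

- **(E₀)** *If $\Vdash G,y{:}\overline F$ for every $F\in Z$, then $\Vdash G,y{:}\overline{[?]Z}$.*

*Proof.* For (I), the rules $\land_L$ and $\lor_R$ (or weakening, in the empty cases) turn $y{:}Z$ into $y{:}P_Z^L,\ y{:}N_Z^R$. Then apply $\supset_R$ or $\prec_L$.

For (E₀), the hypotheses give $\Vdash G,y{:}P_Z^R$ by $\land_R$ or $\top$, and $\Vdash G,y{:}N_Z^L$ by $\lor_L$ or $\bot$. Weaken and apply $\supset_L$ or $\prec_R$.

For (E), weaken the conclusion of (E₀) by $x{:}\overline{[?]Z}$. Then apply $monl$ if $[?]=\square$, and $monr$ if $[?]=\blacksquare$. ∎

The proofs of Lemmas 4–6 used only weakening, (I), (E), the form of the initial sequents, and the division into local and leaf rules. These three lemmas therefore hold verbatim for $\mathsf{BiIntL}$.

**Theorem 11.** *From a derivation of $\vdash x{:}(A\supset B)^R$ in $\mathsf{BiIntL}$ one can construct a formula $C$ with $var(C)\subseteq var(A)\cap var(B)$, and derivations of $\vdash x{:}(A\supset C)^R$ and $\vdash x{:}(C\supset B)^R$.*

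*Proof.* The last rule must be $\supset_R$, with premise $Rxy\vdash y{:}A^L,y{:}B^R$. Lemma 6 gives a separator for its two halves, with labels among $x,y$ and variables in $var(A)\cap var(B)$.

Now regard $x$ as a leaf attached to $y$ by the atom $R_\blacksquare yx=Rxy$. Lemma 5 yields a multiset $y{:}T$, with no new variables, that separates $\vdash y{:}A^L$ from $Rxy\vdash y{:}B^R$. Take $\mathcal Z$ from Lemma 4 and put

$$C:=\bigwedge_{Z\in\mathcal Z}(P_Z\supset N_Z).$$

*Derivation of $A\supset C$.* Let $Z\in\mathcal Z$. Renaming $y$ to a new label $z$ in (1) and weakening, we derive

$$Rxy,Ryz\vdash y{:}A^L,\ z{:}A^L,\ z{:}Z.$$

The rule $monl$ removes $z{:}A^L$, and then (I) gives $Rxy\vdash y{:}A^L,\ y{:}(P_Z\supset N_Z)^R$. By $\land_R$ (or $\top$, if $\mathcal Z$ is empty) we obtain $Rxy\vdash y{:}A^L,y{:}C^R$. Apply $\supset_R$.

*Derivation of $C\supset B$.* Applying (E₀) upwards, once for each $Z\in\mathcal Z$, reduces

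$$Rxy\vdash\{y{:}(P_Z\supset N_Z)^L\mid Z\in\mathcal Z\},\ y{:}B^R$$

to the sequents in (2). By $\land_L$ (or weakening, if $\mathcal Z$ is empty) we obtain $Rxy\vdash y{:}C^L,y{:}B^R$. Apply $\supset_R$. ∎

A formula $A$ belongs to $\mathsf{BiInt}$ if and only if $\vdash x{:}A^R$ is derivable [15]. Hence:

**Corollary 12.** *Bi-intuitionistic logic has the Craig interpolation property.*

## 5 Conclusion and Future work

Both interpolation theorems of [10] follow from one invariant and one way of removing a leaf. The argument stays inside the given cut-free calculi. It uses no semantics, cut, contraction or invertibility, and it sees the path axioms only through the elementary properties of $\mathcal R^\Pi$ listed in Sec. 3.

Two limitations suggest further work. First, removing a leaf replaces $k$ formulae by $2^k$ clauses, so we claim no improvement in the size of interpolants. Second, weakening is used throughout, so bi-intuitionistic linear logic, proposed as a target in [10], would need a further idea.

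## A Definition of $\mathcal R^\Pi$

For a binary relation $Q$ on labels, put $Q^\lozenge:=Q$ and $Q^\blacklozenge:=Q^{-1}$. Then $\mathcal R^\Pi$ is the least relation $Q$ that contains $(x,y)$ for each $Rxy\in\mathcal R$ and satisfies

$$Q^{\langle?\rangle_1}\mathbin{;}\cdots\mathbin{;}Q^{\langle?\rangle_n}\subseteq Q^{\langle?\rangle}$$

for each axiom $\langle?\rangle_1\cdots\langle?\rangle_np\to\langle?\rangle p$ in $\Pi$. Here the semicolon is relational composition, and the empty composite is the identity.

In [4], the same relation is described by paths in a propagation graph, whose strings of diamonds are generated by $\Pi$ and its inverses. The properties listed in Sec. 3 are immediate from either description.
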